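\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\qed}{$\Box$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\ClaimX}[1]{\medskip\noindent\textbf{Claim #1:}}
\newcommand{\ClaimPF}[1]{\noindent\textbf{Proof of Claim #1.}}
\newcommand{\ClaimQED}{\hfill {\tiny \mbox{($\Box$)}}}

\begin{document}

\title{Hypergraph $2$-colorability is randomized fixed-parameter tractable in the deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deficiency $\delta(H)$ of a hypergraph $H$ is the largest amount by which a set of edges outnumbers the vertices that it covers. Deciding whether a hypergraph of deficiency~$0$ is $2$-colorable is equivalent to the even cycle problem for digraphs, which was solved by Robertson, Seymour and Thomas [Ann. of Math. 150 (1999), 929--975] and by McCuaig. We treat every deficiency, and give a randomized algorithm that decides $2$-colorability in time $2^{\delta(H)}$ times a fixed polynomial. Kullmann conjectured that, for each fixed $k$, the minimally non-$2$-colorable hypergraphs with $k$ more edges than vertices can be recognized in polynomial time. Our result proves this for randomized algorithms, with an exponent that does not depend on~$k$. It also gives a test for $L$-matrices with $k$ more columns than rows. The main tool is a new identity in characteristic~$2$, which expresses the sum over $\{0,1\}^n$ of a product of $n+d$ linear forms through a single $n \times n$ determinant.
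\end{abstract}

{\small \textbf{Keywords:} Hypergraphs; $2$-Colorable; Deficiency; NAE-SAT; Even cycle; $L$-matrix.} \\
\indent {\small \textbf{AMS subject classification:} 05C15, 05C65, 68Q27, 15B35}

\section{Introduction}

This paper concerns $2$-colorings of hypergraphs that have few more edges than vertices. A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V=V(H)$ of \emph{vertices} and a finite multiset $E=E(H)$ of nonempty subsets of $V$, its \emph{edges}. A \emph{$2$-coloring} of $H$ gives each vertex one of two colors so that both colors appear in every edge, and $H$ is \emph{$2$-colorable} if it has one. We call $H$ \emph{minimally non-$2$-colorable} if it has no isolated vertex, is not $2$-colorable, and becomes $2$-colorable when any one edge is deleted.

For $A \subseteq E$, let $V(A)$ be the union of the edges in $A$. The \emph{deficiency} of $H$, often called its maximum deficiency, is
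\[
\delta(H) = \max_{A \subseteq E} \, \bigl( |A| - |V(A)| \bigr).
\]
By Hall's theorem, $\delta(H)$ is the least number of edges whose deletion leaves a family with distinct representatives. It can therefore be computed in polynomial time.

Deciding $2$-colorability is NP-complete~\cite{Lo73}. However, an obstruction must have many edges.

\begin{thm} \label{t:Seymour}
{\rm (Seymour~\cite{Se74})} If $H$ is minimally non-$2$-colorable, then $|E(H)| \ge |V(H)|$.
\end{thm}

Already the case of equality, which includes the odd cycles and the Fano plane, is difficult. Seymour~\cite{Se74} showed that it amounts to deciding whether a digraph has a directed cycle of even length. Every $k$-regular $k$-uniform hypergraph has deficiency~$0$, and it was by way of even cycles that Thomassen~\cite{Th92} proved these hypergraphs to be $2$-colorable for $k \ge 4$. Henning and Yeo~\cite{HeYe} showed that when $k=4$ one vertex may even be left uncolored. Their proof rests on a theorem about instances of not-all-equal $3$-SAT with fewer clauses than variables. The even cycle problem itself was settled by means of a structure theorem for Pfaffian bipartite graphs.

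\begin{thm} \label{t:RST}
{\rm (Robertson, Seymour, Thomas~\cite{RST99}; McCuaig~\cite{Mc04})} It can be decided in polynomial time whether a hypergraph $H$ with $|E(H)|=|V(H)|$ is minimally non-$2$-colorable.
\end{thm}

Kullmann~\cite{Ku07} used this work to decide $2$-colorability in polynomial time when $\delta(H)=0$. Much more is known for ordinary satisfiability, where the deficiency is defined in the same way from clauses and variables. Fleischner, Kullmann and Szeider~\cite{FKS02} gave a polynomial algorithm for each fixed deficiency, and this was improved as follows.

\begin{thm} \label{t:Szeider}
{\rm (Szeider~\cite{Sz04})} The satisfiability of a CNF formula of deficiency $\delta$ can be decided in time $2^{\delta}$ times a polynomial in the length of the formula.
\end{thm}

Theorem~\ref{t:Szeider} is of little help for hypergraphs, since each edge translates into two clauses. The following conjecture asks for an extension of Theorem~\ref{t:RST}. It is also discussed in~\cite[Conjecture~11.12.1]{KBK09} and~\cite[Section~1.6.1]{KuZh}.

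\begin{conj}{\rm (Kullmann~\cite{Ku07})} \label{conj1}
For every fixed $k \ge 0$, it can be decided in polynomial time whether a hypergraph $H$ with $|E(H)|=|V(H)|+k$ is minimally non-$2$-colorable.
\end{conj}

We know of no earlier polynomial algorithm, randomized or not, even for $k=1$.

\section{Main Result}

We write $O^*(t)$ for $t$ times a fixed polynomial in the length of the input. Our main result gives for hypergraphs the running time of Theorem~\ref{t:Szeider}.

\begin{thm} \label{t:main1}
There is a randomized algorithm which, given a hypergraph $H$, runs in time $O^*(2^{\delta(H)})$ and finds a $2$-coloring of $H$ with probability at least $2/3$ whenever one exists.
\end{thm}

From this we deduce Conjecture~\ref{conj1} for randomized algorithms. The running time remains polynomial when $k$ is logarithmic in the length of the input.

\begin{thm} \label{t:main2}
There is a randomized algorithm which, given a hypergraph $H$ with $|E(H)|=|V(H)|+k$ and $k \ge 0$, decides in time $O^*(2^k)$, with error probability at most $1/3$, whether $H$ is minimally non-$2$-colorable.
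\end{thm}

We do not remove the randomness. The deterministic form of Conjecture~\ref{conj1} follows from Theorem~\ref{t:main2} if ${\rm P}={\rm BPP}$, but it is not proved here unconditionally.

Our third result concerns sign-solvability; see~\cite{BrSh95}. A matrix with entries in $\{0,1,-1\}$ is an \emph{$L$-matrix} if every real matrix with the same sign pattern has linearly independent rows. Recognizing square $L$-matrices is another form of the even cycle problem. Klee, Ladner and Manber~\cite{KLM84} proved that recognizing rectangular ones is coNP-complete.

\begin{thm} \label{t:main3}
There is a randomized algorithm which, given an $n \times (n+k)$ matrix with entries in $\{0,1,-1\}$ and $k \ge 0$, decides in time $O^*(2^k)$, with error probability at most $1/3$, whether it is an $L$-matrix.
\end{thm}

The factor $2^{\delta(H)}$ in Theorem~\ref{t:main1} cannot be replaced by $2^{o(\delta(H))}$ unless the randomized Exponential Time Hypothesis fails. Indeed, given a $3$-CNF formula with $m$ clauses, take the literals and one new element $z$ as vertices. Take as edges the pairs of complementary literals and the sets $c \cup \{z\}$, where $c$ is a clause. This hypergraph is $2$-colorable exactly when the formula is satisfiable, and it has at most $4m$ edges. By~\cite{IPZ01}, the hypothesis excludes a running time of $2^{o(m)}$ for $3$-SAT.

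Theorems~\ref{t:main1}, \ref{t:main2} and~\ref{t:main3} are proved in Section~\ref{S:proof}. They follow from a result on clauses made of parity conditions, Theorem~\ref{t:parity}, whose proof is algebraic and uses no structure theory. The closest earlier work that we know is that of Bj\"orklund, Husfeldt and Kaski~\cite{BHK22}, who find a shortest even cycle by comparing a permanent with a determinant over a ring of characteristic~$4$. Evaluating a generating polynomial at a random point goes back to Lov\'asz~\cite{Lo79}, and algebras with square-zero elements in characteristic~$2$ are familiar in parameterized algorithms from~\cite{EKW24,Ko08,Wi09}. What is new is the identity in Claim~E of Section~\ref{S:parity}, together with its use for coloring.

\section{Terminology and Definitions}
\label{defns}

We write $[k]=\{1,\ldots,k\}$ and identify the two truth values with the elements of $\F_2=\{0,1\}$. An \emph{affine form} is an expression $a_0+a_1x_1+\cdots+a_nx_n$ with coefficients in $\F_2$, and its \emph{linear part} is obtained by dropping $a_0$. A \emph{literal} is a form $x_j$ or $1+x_j$.

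\begin{definition}
An instance $I$ of NAE-SAT is a finite multiset $C(I)$ of clauses, each a nonempty set of literals on distinct variables. A clause is \textbf{nae-satisfied} by an assignment if its literals take both values, and $I$ is \textbf{nae-satisfiable} if one assignment nae-satisfies all its clauses. For $A \subseteq C(I)$, let $V(A)$ be the set of variables that occur in $A$. We let $\delta(I)$ be the maximum of $|A|-|V(A)|$ over all $A \subseteq C(I)$.
\end{definition}

A hypergraph is thus an instance of NAE-SAT without negated variables, and its $2$-colorings are the nae-satisfying assignments. Taking $A=\emptyset$ shows that $\delta(I) \ge 0$. Deleting clauses does not increase $\delta(I)$.

\begin{definition}
A \textbf{parity instance} consists of $n$ variables and $m$ clauses, each clause being a nonempty set of affine forms in these variables. An assignment \textbf{satisfies} the instance if every clause contains a form that takes the value~$1$. The \textbf{excess} of the instance is $m-n$.

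A \textbf{partial selection} chooses at most one form from each clause, and a \textbf{selection} chooses exactly one. A partial selection is \textbf{independent} if the linear parts of its forms are linearly independent. The instance is \textbf{full} if it has an independent partial selection of size~$n$.

For a set $A$ of clauses, $r(A)$ is the dimension of the space spanned by the linear parts of all forms in the clauses of~$A$.
\end{definition}

The forms of an independent partial selection can be given any prescribed values simultaneously, by solving a linear system. The two kinds of instance are related as follows.

\begin{definition} \label{d:assoc}
Let $I$ be an instance of NAE-SAT whose clauses all have at least two literals. Its \textbf{associated parity instance} is obtained by replacing each clause $c$ with the set of all sums of two distinct literals of $c$. An assignment satisfies the new clause if and only if it nae-satisfies~$c$.
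\end{definition}

The \emph{components} of a set $A$ of clauses are the classes of the equivalence relation generated by sharing a variable. In an associated parity instance every linear part has the form $x_u+x_v$, and the linear parts in one component span the sums of an even number of its variables. Hence, if $A_1,\ldots,A_t$ are the components of $A$, then
\begin{equation} \label{e:rank}
r(A)=\sum_{i=1}^t \bigl(|V(A_i)|-1\bigr).
\end{equation}

We use three standard results. The first is the matroid intersection theorem, with its algorithm, for a linear matroid and a partition matroid.

\begin{fact} \label{f:Rado}
{\rm (Rado, Edmonds; see~\cite[Chapter~41]{Sc03})} Given a parity instance with clause set $C$, one can find in polynomial time a largest independent partial selection $B$, together with a set $A \subseteq C$ such that $|B|=r(A)+|C \setminus A|$.
\end{fact}

\begin{fact} \label{f:SZ}
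{\rm (Schwartz--Zippel lemma; see~\cite{Sc80})} A nonzero polynomial of total degree $s$ over a finite field $K$ vanishes at a uniformly random point with probability at most $s/|K|$.
\end{fact}

\begin{fact} \label{f:conv}
{\rm (Fast subset convolution~\cite{BHKK07})} For a field $K$, two elements of $K[\eps_1,\ldots,\eps_d]/(\eps_1^2,\ldots,\eps_d^2)$ can be multiplied with $O((d+1)^2\,2^d)$ operations in~$K$.
\end{fact}

\section{Parity Instances}
\label{S:parity}

This section contains the result on which our three algorithms depend. A full instance of excess~$0$ is always satisfiable. We show that each additional clause costs only a factor of~$2$ in the running time.

\begin{thm} \label{t:parity}
There is a randomized algorithm which, given a full parity instance $I$ of excess $d$, runs in time $O^*(2^d)$ and finds a satisfying assignment with probability at least $2/3$ whenever one exists.
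\end{thm}
\proof Introduce a new variable $x_0$, replace every constant term~$1$ by $x_0$, and add the clause $\{x_0\}$. The instance remains full and keeps its excess, and its satisfying assignments are the old ones extended by $x_0=1$. We may therefore assume that all forms are linear.

Let $I$ have $n$ variables and clauses $c_1,\ldots,c_m$, where $m=n+d$. Using Fact~\ref{f:Rado}, we number the clauses so that there are linearly independent forms $b_1 \in c_1,\ldots,b_n \in c_n$. A \emph{solution} of a selection $(f_1,\ldots,f_m)$ is a vector $x \in \{0,1\}^n$ with $f_i(x)=1$ for all $i \in [m]$. Our first claim is a linear version of the exchange argument used for CNF formulas in~\cite{FKS02}.

\ClaimX{A} If $I$ is satisfiable, then some selection has rank $n$ and has exactly one solution.

\ClaimPF{A} Among the selections that have a solution, choose $(f_1,\ldots,f_m)$ so that $f_i=b_i$ for as many $i \in [n]$ as possible, and let $x$ be a solution. Suppose that the rank is less than $n$. Then some $b_j$ lies outside the span of $f_1,\ldots,f_m$. In particular $f_j \ne b_j$, and there is a vector $z$ with $b_j(z)=1$ and $f_i(z)=0$ for all $i \in [m]$. Both $x$ and $x+z$ are solutions, and $b_j$ takes the value~$1$ at one of them. Replacing $f_j$ by $b_j$ now contradicts our choice. So the rank is $n$, and the solution is unique.~\ClaimQED

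\medskip
For each $i \in [m]$ and each $f \in c_i$, let $a_{i,f}$ be an indeterminate. We define
\[
\ell_i=\sum_{f \in c_i} a_{i,f}\,f
\qquad \mbox{and} \qquad
P=\sum_{x \in \{0,1\}^n} \ \prod_{i=1}^m \ell_i(x).
\]
Let $M$ be the $n \times n$ matrix whose $i$th row lists the coefficients of $\ell_i$, for $i \in [n]$. Both $P$ and $\det M$ are polynomials over $\F_2$ in the indeterminates $a_{i,f}$, of degrees at most $m$ and $n$, respectively.

\ClaimX{B} The polynomial $\det M$ is nonzero. The polynomial $P$ is nonzero if and only if $I$ is satisfiable.

\ClaimPF{B} Setting $a_{i,b_i}=1$ for $i \in [n]$, and all other indeterminates to $0$, gives $\det M=1$. In the expansion of $P$, distinct selections $(f_1,\ldots,f_m)$ give distinct monomials $\prod_i a_{i,f_i}$. The coefficient of this monomial is $\sum_x \prod_i f_i(x)$, which is the number of solutions of the selection modulo~$2$. If $I$ is not satisfiable, then all these numbers are~$0$. Otherwise one of them is~$1$, by Claim~A.~\ClaimQED

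\medskip
We must now evaluate $P$ without summing its $2^n$ terms. Let $K$ be a field of characteristic~$2$. Until the end of the proof of Claim~F, the $a_{i,f}$ denote elements of $K$ for which $M$ is invertible. The case $d=0$ is covered by the following well-known observation.

\ClaimX{C} Let $g_1,\ldots,g_n$ be linear forms in $n$ variables over a commutative ring of characteristic~$2$, with coefficient matrix $G$. Then $\sum_{x \in \{0,1\}^n} \prod_{i=1}^n g_i(x)=\det G$.

\ClaimPF{C} Expand the product over all maps $\phi \colon [n] \to [n]$. The sum of $\prod_i x_{\phi(i)}$ over $\{0,1\}^n$ is $2^{\,n-|\phi([n])|}$, so only the permutations contribute. We obtain the permanent of $G$, which equals its determinant in characteristic~$2$.~\ClaimQED

\medskip
Our plan is to absorb the last $d$ factors of the product into the first $n$, while keeping these $n$ factors linear. Let $\widehat{\ell}_i$ be the linear form obtained by squaring each coefficient of $\ell_i$, and let $\widehat{M}$ be obtained by squaring each entry of $M$. Squaring is additive in $K$ and fixes $0$ and $1$, so
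\begin{equation} \label{e:frob}
\ell_i(x)^2=\widehat{\ell}_i(x) \qquad \mbox{for all } x \in \{0,1\}^n.
\end{equation}

We work in the commutative ring $R=K[\eps_1,\ldots,\eps_d]/(\eps_1^2,\ldots,\eps_d^2)$. Each $\eta \in R$ is uniquely of the form $\sum_{S \subseteq [d]} \eta[S]\,\eps^S$, where $\eta[S] \in K$ and $\eps^S=\prod_{j \in S}\eps_j$. Let $N$ be the ideal of all $\eta$ with $\eta[\emptyset]=0$. For $\eta \in N$, we define
\[
\Exp(\eta)=\prod_{\emptyset \ne S \subseteq [d]} \bigl(1+\eta[S]\,\eps^S\bigr)
\qquad \mbox{and} \qquad
\gamma(\eta)=\sum_{\{S,T\}} \eta[S]\,\eta[T]\,\eps^{S \cup T},
\]
where the sum is over all unordered pairs of disjoint nonempty subsets of $[d]$. Note that $\gamma(\eta) \in N$. For all $\eta,\zeta \in N$ and $y \in K$, we have
\begin{equation} \label{e:hom}
\Exp(\eta+\zeta)=\Exp(\eta)\,\Exp(\zeta)
\qquad \mbox{and} \qquad
\gamma(y\eta)=y^2\gamma(\eta).
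\end{equation}
The first equality holds because $(\eps^S)^2=0$ for $S \ne \emptyset$. The next claim says that, when written with divided powers and reduced modulo~$2$, the series for $\log(1+\eta)$ stops after two terms.

\ClaimX{D} $\Exp\bigl(\eta+\gamma(\eta)\bigr)=1+\eta$ for every $\eta \in N$.

\ClaimPF{D} By~(\ref{e:hom}), the left side is $\Exp(\eta)\Exp(\gamma(\eta))$, and its constant term is~$1$. Let $\emptyset \ne U \subseteq [d]$. A contribution to the coefficient of $\eps^U$ is obtained by choosing some sets from the first factor and some unordered pairs of sets from the second, so that all the chosen sets together form a partition $\{S_1,\ldots,S_t\}$ of $U$. The contribution is $\eta[S_1]\cdots\eta[S_t]$.

A given partition into $t$ sets arises once for each way of grouping them into singletons and pairs. The number of such groupings is the number of permutations of $[t]$ that are their own inverses. The remaining permutations are paired off by inversion, so this number has the same parity as $t!$, and is even for $t \ge 2$. Only $t=1$ survives, and the coefficient is $\eta[U]$.~\ClaimQED

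\ClaimX{E} There exist $\eta_1,\ldots,\eta_n \in N$ such that, as linear forms over $R$,
\begin{equation} \label{e:system}
\sum_{i=1}^n \Bigl(\eta_i\,\ell_i+\gamma(\eta_i)\,\widehat{\ell}_i\Bigr)=\sum_{j=1}^d \eps_j\,\ell_{n+j}.
\end{equation}
For these elements, the value of $P$ is the coefficient of $\eps_1\cdots\eps_d$ in
\begin{equation} \label{e:det}
\det\Bigl(M+\diag(\eta_1,\ldots,\eta_n)\,\widehat{M}\Bigr).
\end{equation}

\ClaimPF{E} Let $u \in N^n$ be the row vector of coefficients of the right side of~(\ref{e:system}), and apply $\gamma$ to row vectors entry by entry. Since the characteristic is~$2$, equation~(\ref{e:system}) says that $w=(\eta_1,\ldots,\eta_n)$ satisfies $w=(u+\gamma(w)\widehat{M})M^{-1}$. Define vectors in $N^n$ by
\begin{equation} \label{e:iter}
w^{(0)}=0, \qquad w^{(t+1)}=\bigl(u+\gamma(w^{(t)})\,\widehat{M}\bigr)M^{-1}.
\end{equation}
The coefficient $\gamma(\eta)[S]$ depends only on the coefficients $\eta[T]$ with $|T|<|S|$, and the two matrices have their entries in $K$. By induction on $t$, the vectors $w^{(t)}$ and $w^{(t+1)}$ have the same coefficient of $\eps^S$ whenever $|S| \le t$. Thus $w^{(d)}=w^{(d+1)}$, and $w^{(d)}$ solves~(\ref{e:system}).

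Now fix $x \in \{0,1\}^n$. We apply Claim~D to $\ell_i(x)\eta_i$. By~(\ref{e:frob}) and~(\ref{e:hom}), this gives
\[
1+\eta_i\,\ell_i(x)=\Exp\Bigl(\eta_i\,\ell_i(x)+\gamma(\eta_i)\,\widehat{\ell}_i(x)\Bigr).
\]
Taking the product over $i \in [n]$, and using~(\ref{e:hom}) and~(\ref{e:system}), we obtain
\[
\prod_{i=1}^n \bigl(1+\eta_i\,\ell_i(x)\bigr)
=\Exp\Bigl(\,\sum_{j=1}^d \eps_j\,\ell_{n+j}(x)\Bigr)
=\prod_{j=1}^d \bigl(1+\eps_j\,\ell_{n+j}(x)\bigr).
\]
Multiplying by $\ell_1(x)\cdots\ell_n(x)$ and using~(\ref{e:frob}) once more gives
\[
\prod_{i=1}^n \bigl(\ell_i(x)+\eta_i\,\widehat{\ell}_i(x)\bigr)
=\prod_{i=1}^n \ell_i(x) \ \prod_{j=1}^d \bigl(1+\eps_j\,\ell_{n+j}(x)\bigr).
\]
We sum this equality over all $x \in \{0,1\}^n$. By Claim~C, applied over $R$, the left side becomes the determinant~(\ref{e:det}). On the right side, the coefficient of $\eps_1\cdots\eps_d$ becomes the value of~$P$.~\ClaimQED

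\ClaimX{F} The value of $P$ can be computed with $O^*(2^d)$ operations in $K$.

\ClaimPF{F} By Fact~\ref{f:conv}, it suffices to use polynomially many additions and multiplications in $R$. For $\eta \in N$, let $\eta^{=j}$ and $\eta^{>j}$ be the sums of those terms $\eta[S]\eps^S$ with $\min S=j$ and with $\min S>j$, respectively. Disjoint nonempty sets have different least elements, and so
\[
\gamma(\eta)=\sum_{j=1}^d \eta^{=j}\,\eta^{>j}.
\]
Hence the $d$ steps of~(\ref{e:iter}) take polynomially many operations in $R$.

The determinant~(\ref{e:det}) is $\det M$ times the determinant of a matrix that is congruent to the identity modulo $N$, namely the matrix obtained by multiplying by $M^{-1}$ on the right. Gaussian elimination preserves this congruence, so every pivot has the form $1+\nu$ with $\nu \in N$. Squaring is additive in $R$, so $\nu^2=0$, and each pivot is its own inverse. The elimination therefore takes $O(n^3)$ operations in~$R$.~\ClaimQED

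\medskip
We can now test whether $I$ is satisfiable. Take a field $K$ of characteristic~$2$ with $2(m+n) \le |K|<4(m+n)$; such a field can be constructed in polynomial time by exhaustive search. Choose the $a_{i,f} \in K$ independently and uniformly. Answer ``yes'' if $M$ is invertible and the value of $P$, computed by Claim~F, is nonzero. By Claim~B, this answer is never given when $I$ is unsatisfiable. When $I$ is satisfiable, $P \cdot \det M$ is a nonzero polynomial of degree at most $m+n$, and so by Fact~\ref{f:SZ} the answer is ``yes'' with probability at least $1/2$.

It remains to find a satisfying assignment. We treat the clauses in turn, and replace the current clause by a single one of its forms, chosen so that the instance stays full and satisfiable. Such a form exists by Claim~A, applied to the current instance. We find it by trying each form, checking fullness by Fact~\ref{f:Rado} and satisfiability by the above test. The excess remains $d$ throughout. There are polynomially many tests, and by repeating each one logarithmically many times we ensure that all are correct with probability at least $2/3$. At the end we have a selection with a solution, which we find by solving a linear system.~\qed

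\medskip
The case $d=1$ already contains the even cycle problem, and here the test is particularly short. For comparison, the deterministic algorithm of~\cite{RST99} takes time $O(n^3)$.

\begin{prop} \label{p:even}
Whether a strongly connected loopless digraph with $n+1 \ge 2$ vertices has a directed cycle of even length can be decided, with one-sided error at most $1/2$, by inverting one $n \times n$ matrix and performing $O(n^2)$ further operations, over a field with $O(n)$ elements.
\end{prop}
\proof Let the vertex set be $[n+1]$ and put $x_{n+1}=0$. For each vertex $i$, let $c_i$ consist of the forms $x_i+x_j$, where $ij$ is an arc. A spanning tree directed towards the vertex $n+1$ gives independent forms in $c_1,\ldots,c_n$. So we have a full instance of excess~$1$, all of whose forms are linear.

If the instance is satisfied, then every vertex has an out-neighbor of the opposite value, and following such arcs leads to an even cycle. Conversely, given an even cycle, assign alternating values along it. Give every other vertex the value opposite to that of an out-neighbor closer to the cycle, and complement all values if $x_{n+1}=1$. This satisfies the instance.

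When $d=1$ the map $\gamma$ is zero. If $\alpha$ is the row vector of coefficients of $\ell_{n+1}$, then Claim~E gives
\[
P=\det M \cdot \sum_{i=1}^n \bigl(\alpha M^{-1}\bigr)_i \, \bigl(\widehat{M}M^{-1}\bigr)_{ii}.
\]
Once $M^{-1}$ is known, the sum is computed with $O(n^2)$ operations, and the test asks only whether it is nonzero.~\qed

\section{Proofs of Theorems~\ref{t:main1}, \ref{t:main2} and~\ref{t:main3}}
\label{S:proof}

We need two lemmas. The first splits an instance of NAE-SAT into full parity instances of small excess. The idea of representing edges by pairs of vertices that form a forest is due to Lov\'asz~\cite{Lo70}.

Whenever an algorithm below makes polynomially many calls to a randomized subroutine, we repeat each call often enough that all of them succeed with probability at least $2/3$. This costs only a polynomial factor.

\begin{lem} \label{lem1}
There is a randomized algorithm which, given an instance $I$ of NAE-SAT, runs in time $O^*(2^{\delta(I)})$ and finds a nae-satisfying assignment with probability at least $2/3$ whenever one exists.
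\end{lem}
\proof If some clause has only one literal, then $I$ is not nae-satisfiable. Otherwise, consider the associated parity instance, with clause set $C$, and find $B$ and $A$ as in Fact~\ref{f:Rado}. The partial selection $B$ takes at most $r(A)$ forms from $A$ and at most $|C \setminus A|$ forms from the other clauses. Since $|B|=r(A)+|C \setminus A|$, both bounds are attained. Let $A_1,\ldots,A_t$ be the components of $A$. By~(\ref{e:rank}), $B$ takes exactly $|V(A_i)|-1$ forms from $A_i$, for each $i \in [t]$.

Complementing all variables of $A_i$ preserves nae-satisfaction. We may therefore set one variable of $A_i$ to $0$, obtaining a parity instance $I_i$ on $|V(A_i)|-1$ variables that is satisfiable if and only if $A_i$ is. Every nonempty sum of linear parts of forms of $B$ contains a positive even number of variables. So the forms that $B$ takes from $A_i$ remain independent when one variable is set to $0$, and $I_i$ is full. Its excess is
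\[
|A_i|-|V(A_i)|+1 \le \delta(I)+1.
\]

Apply Theorem~\ref{t:parity} to each $I_i$. If $I$ is nae-satisfiable, then every $I_i$ is satisfiable. As the components have no variables in common, we obtain an assignment $x$ that satisfies $A$. By solving a linear system, we now find an assignment $x'$ at which the forms of $B$ taken from $A$ have the same values as at $x$, while all other forms of $B$ have the value~$1$.

The linear parts of the former span the linear parts of all forms in $A$. Hence every form in $A$ has the same value at $x'$ as at $x$, and $x'$ satisfies $A$. Every clause outside $A$ contributes a form to $B$, and so it too is satisfied by $x'$.~\qed

\medskip
An instance of NAE-SAT is \emph{critical} if it is not nae-satisfiable, but every proper subset of its clauses is. The second lemma is a known strengthening of Theorem~\ref{t:Seymour} (see~\cite{Ku07,Se74}). We include the short proof.

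\begin{lem} \label{lem2}
If $I$ is a critical instance with clause set $C$, then $|C|-|V(C)|=\delta(I)$. In particular, $|C| \ge |V(C)|$.
\end{lem}
\proof Let $A \subseteq C$ be maximal under inclusion subject to $|A|-|V(A)|=\delta(I)$, and suppose that $A \ne C$. Let $I'$ be obtained from the clauses of $C \setminus A$ by deleting all literals on $V(A)$. By the choice of $A$, every nonempty set of clauses of $I'$ has more variables than clauses. In particular, each clause of $I'$ has at least two literals, and~(\ref{e:rank}) gives $r(A') \ge |A'|$ for every $A' \subseteq C(I')$.

By Fact~\ref{f:Rado}, the parity instance associated with $I'$ has an independent selection, so $I'$ is nae-satisfiable. The set $A$ is nae-satisfiable because $I$ is critical. The two assignments involve disjoint sets of variables, and together they nae-satisfy $I$, a contradiction.~\qed

\medskip
The three theorems now follow. We repeat the statement of the first.

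\medskip
\noindent \textbf{Theorem~\ref{t:main1}}. \emph{There is a randomized algorithm which, given a hypergraph $H$, runs in time $O^*(2^{\delta(H)})$ and finds a $2$-coloring of $H$ with probability at least $2/3$ whenever one exists.}

\medskip
\noindent \textbf{Proof of Theorem~\ref{t:main1}.} Regard $H$ as an instance of NAE-SAT without negated variables, and apply Lemma~\ref{lem1}.~\qed

\medskip
\noindent \textbf{Proof of Theorem~\ref{t:main2}.} We compute $\delta(H)$, and reject if $H$ has an isolated vertex or if $\delta(H) \ne k$. This is correct by Lemma~\ref{lem2}. Otherwise $H$, and every hypergraph obtained from it by deleting one edge, has deficiency at most $k$. We apply Theorem~\ref{t:main1} to each of these hypergraphs. We accept if no $2$-coloring is found for $H$, and one is found for each of the others.~\qed

\medskip
\noindent \textbf{Proof of Theorem~\ref{t:main3}.} Let $Q=(q_{ij})$ be the given matrix. Call a nonzero vector $y \in \{0,1,-1\}^n$ a \emph{witness} if, for each column $j$, the numbers $y_iq_{ij}$ with $i \in [n]$ are either all zero or include both signs. As observed in~\cite{KLM84}, $Q$ fails to be an $L$-matrix exactly when it has a witness. Indeed, the signs of the coefficients in a linear dependence among the rows form a witness. Conversely, given a witness $y$, the magnitudes in each column can be chosen to make that column orthogonal to $y$.

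We first test whether the rows can be matched to distinct columns along nonzero entries. If not, then all $n \times n$ minors vanish, and $Q$ is not an $L$-matrix. So we may assume that there is such a matching.

Form an instance $I$ of NAE-SAT with a variable $x_i$ for each row and a clause for each nonzero column. The clause for column $j$ contains $x_i$ if $q_{ij}=1$, and $1+x_i$ if $q_{ij}=-1$. All but at most $k$ clauses have distinct representatives, so $\delta(I) \le k$. A witness is now an assignment to a nonempty set $Y$ of variables such that, in every clause that meets $Y$, the literals on $Y$ take both values. We look for one by repeatedly removing critical subinstances, a method from the theory of autarkies (see~\cite{KBK09}).

If $I$ has no variables, then there is no witness. If $I$ has a variable and is nae-satisfiable, then there is a witness. In the remaining case, we find a critical set $J \subseteq C(I)$ by considering the clauses in turn and discarding each one whose removal leaves an instance that is not nae-satisfiable. All these decisions are made with Lemma~\ref{lem1}.

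No witness assigns a variable of $V(J)$. For otherwise, the clauses of $J$ that avoid $Y$ would form a proper subset of $J$, and could be nae-satisfied using variables outside $Y$. Together with the witness, this would nae-satisfy $J$.

Let $I'$ be obtained from $I$ by deleting the variables of $V(J)$, their literals, and all clauses that become empty. Then $I$ and $I'$ have the same witnesses. If $A$ is a set of clauses of $I$ that survive in $I'$, then $A$ is disjoint from $J$, and by Lemma~\ref{lem2},
\[
|A|-|V(A) \setminus V(J)|=\bigl(|A \cup J|-|V(A \cup J)|\bigr)-\bigl(|J|-|V(J)|\bigr) \le \delta(I).
\]
Thus $\delta(I') \le k$, and we repeat the procedure with $I'$. Each round removes at least one variable, so we finish after polynomially many applications of Lemma~\ref{lem1}, each to an instance of deficiency at most~$k$.~\qed

\section{Closing Remarks}

We have shown that $2$-colorability, like satisfiability, can be decided in time $O^*(2^{\delta})$ if randomness is allowed. Lemma~\ref{lem1} does the same for NAE-SAT, with no restriction on the lengths of the clauses or the degrees of the variables. Henning and Yeo~\cite{HeYe} ask which instances of NAE-$k$-SAT are nae-satisfiable, in terms of their degrees and their numbers of clauses and variables. The lemma gives an efficient test whenever no set of clauses outnumbers its variables by more than a logarithmic amount.

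In the terminology of~\cite{HeYe}, a set $X$ of vertices of $H$ is \emph{free} if both colors can be made to appear in every edge while $X$ is left uncolored. A free set contains no edge, and removing $X$ from all edges raises the deficiency by at most $|X|$. So Theorem~\ref{t:main1} decides whether $X$ is free in time $O^*(2^{\delta(H)+|X|})$. For $k$-regular $k$-uniform hypergraphs this is $O^*(2^{|X|})$.

The main problem left open is to remove the randomness, which is used only to test whether the polynomial $P$ of Section~\ref{S:parity} is zero. A deterministic test would establish Conjecture~\ref{conj1} in its original form. By Proposition~\ref{p:even}, a direct one for $d=1$ would also give a new proof of Theorem~\ref{t:RST}. It would be of interest as well to know whether the base~$2$ in Theorem~\ref{t:main1} can be lowered.

\end{document}
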